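\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ba}{\mathbf a}
\newcommand{\Tm}{T_{\max}}
\newcommand{\Ob}{\overline\Omega}

\begin{document}

\title[The flux-limited Keller--Segel system]{Global existence and blow-up for the flux-limited Keller--Segel system without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the chemotaxis system
$$
u_t=\Div\left(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}-\chi\frac{u\nabla v}{\sqrt{1+|\nabla v|^2}}\right),\qquad -\Delta v=u-\bar u,
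$$
with no-flux conditions in an arbitrary smooth bounded domain of $\R^N$, $N\ge2$. We prove that all smooth positive data generate global classical solutions if and only if $\chi\le1$. Bellomo and Winkler had obtained this dichotomy for radial solutions in a ball, leaving out $\chi=1$. Global existence for $\chi\le 1$ is also proved for the fully parabolic system. At $\chi=1$ we exhibit blow-up in infinite time, with critical mass $8\pi$ for radial solutions in a disc.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the problem
\begin{equation}\label{prob}
\begin{cases}
\displaystyle u_t=\Div\left(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}-\chi\frac{u\nabla v}{\sqrt{1+|\nabla v|^2}}\right)&\text{in }\Omega\times(0,T),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0>0&\text{in }\Omega,
\end{cases}
\end{equation}
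where $\Omega\subset\R^N$ ($N\ge2$) is a smooth bounded domain and $\chi>0$. The signal $v$ is determined either by the elliptic equation
\begin{equation}\tag{E}\label{E}
-\Delta v=u-\bar u,\qquad \int_\Omega v=0,
\end{equation}
in which $\bar u$ is the mean value of $u$, or by the parabolic one
\begin{equation}\tag{P}\label{P}
v_t=\Delta v-v+u,\qquad v(\cdot,0)=v_0 .
\end{equation}

For $\chi=0$, \eqref{prob} is the relativistic heat equation (\cite{R,ACM}). Its diffusivity degenerates where the gradient is large, so the usual parabolic theory does not turn a bound on $u$ into regularity. Systems of the form \eqref{prob} were proposed in \cite{BBNS} as versions of the Keller--Segel model in which cells move with bounded speed.

\medskip

The basic results are due to Bellomo and Winkler. They concern \eqref{E}, with $\Omega$ a ball and $u_0$ radial. In \cite{BW1} it is proved that a classical solution can only cease to exist by becoming unbounded, and that it is global and bounded if $\chi<1$. In \cite{BW2} radial solutions blowing up in finite time are constructed for every $\chi>1$. Variants with nonlinear mobilities were studied in \cite{MOY,CMY}, again for radial solutions.

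These works rely on comparison arguments in the variable $|x|$, applied to $u_r$, to $u_t/u$ and to the mass of concentric balls. To our knowledge three questions have remained open: whether any of this holds without symmetry, what happens at $\chi=1$, and whether the fully parabolic system is globally solvable.

\medskip

Our purpose is to answer them. In every domain, convex or not, and for both \eqref{E} and \eqref{P}, we show that gradient blow-up of a bounded solution is impossible and that all solutions are global when $\chi\le1$. For \eqref{E} and $\chi>1$ we show that every sufficiently concentrated datum blows up, whatever its shape and its mass. Finally we show that at $\chi=1$ global solutions may be unbounded.

\medskip

The starting point is the work of Balducci, Oliva, Petitta and Stapenhorst \cite{BOPS} on the transparent media equation
$$
-\Div\left(|u|^m\frac{Du}{|Du|}\right)=f
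$$
(see also \cite{GMP}), whose operator is, for $m=1$, the large-gradient limit of the diffusion in \eqref{prob}. Their idea is that a saturated flux still has a regularizing effect if its saturation level grows with $u$. Testing with truncations controls the total variation of $u^{m+1}$ on superlevel sets, and Stampacchia's method then bounds $u$ with no restriction on the size of the datum (\cite[Lemma 4.4]{BOPS}).

We apply this idea to \eqref{prob} with the chemotactic flux in the role of the datum. It gives a bound for $u$ which is uniform in time, linear in the mass, and explicit in the gap between the two saturation levels. For $\chi=1$ the gap is produced by an a priori bound on $\nabla v$. The same total variation argument, applied to $W=\sqrt{1+|\nabla\log u|^2}$, is the last step of the gradient estimate.

\medskip

Two further ingredients are needed. The first is an estimate for $\int_\Omega uW^r$. Without drift and in convex domains, the decay of such generalized Fisher informations was observed by Caillet and Santambrogio \cite{CS}. We absorb the boundary term by a trace argument familiar from capillarity and mean curvature problems (see e.g.\ \cite{Hu}). Since $D^2v$ is not controlled by $\|u\|_\infty$ without symmetry, we close the estimate by a logarithmic inequality, as in \cite{BKM}.

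The second ingredient concerns blow-up. The drift is nonlinear in $\nabla v$, so the usual moment method is not available. We follow instead the growth of $\int_\Omega|\nabla v|^2$, by means of the inequality
\begin{equation}\label{loj}
\int_\Omega|\nabla v|^2\le C\left(1+\int_\Omega u|\nabla v|\right)^{\frac{2N-2}{2N-1}}\qquad\text{for }u\ge0,\ \int_\Omega u=1,\ v\text{ as in \eqref{E}}.
\end{equation}
Its proof adapts a variational argument devised by Eiderman, Nazarov and Volberg \cite{ENV} for Riesz transforms.

\medskip

The paper is organized as follows. Section \ref{s2} collects notation and linear estimates, and Section \ref{s3} contains the statements. In Section \ref{s4} we construct local solutions and prove the $L^\infty$ estimate. In Section \ref{s5} we bound the gradient and prove global existence. Section \ref{s6} contains \eqref{loj} and the blow-up result. Section \ref{s7} treats $\chi=1$ in a ball and comments on nonlinear mobilities.

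\section{Preliminary tools}\label{s2}

\subsection{Basic notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\mathbf 1_S$ for the indicator of a set $S$, and $G_k(s)=(s-k)^+$. Repeated indices are summed. The letter $C$ denotes constants that may change from line to line. For noninteger $l$, $\cC^l_T$ is the parabolic H\"older space $C^{l,l/2}(\Ob\times[0,T])$.

Put $W(\xi)=\sqrt{1+|\xi|^2}$ and $a(\xi)=\xi/W(\xi)$. All derivatives of $a$ are bounded, $|a|<1$, and
\begin{equation}\label{a}
a(\xi)\cdot\xi\ge|\xi|-1,\qquad Da=W^{-1}(I-a\otimes a),\qquad W^{-3}I\le Da\le W^{-1}I .
\end{equation}
We fix a smooth extension $n$ of the outer normal $\nu$ to $\Ob$ with $|n|\le1$, and set $\kappa=\max|Dn|$. If a field $X\in C^1(\Ob)^N$ is tangent to $\partial\Omega$, differentiating $X\cdot n=0$ along $X$ gives
\begin{equation}\label{tang}
\nu\cdot(X\cdot\nabla)X\le\kappa|X|^2\quad\text{on }\partial\Omega .
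\end{equation}
By the Sobolev--Poincar\'e and H\"older inequalities, there is $\mathcal S=\mathcal S(\Omega)$ such that
\begin{equation}\label{sob}
\int_\Omega y\le\mathcal S\,|\{y>0\}|^{\frac1N}\int_\Omega|\nabla y|\qquad\text{if }0\le y\in W^{1,1}(\Omega),\ |\{y>0\}|\le\tfrac12|\Omega| .
\end{equation}

\begin{lemma}[{\cite[Lemma 4.1]{S}}]\label{stamp}
Let $\psi\ge0$ be nonincreasing on $[k_0,\infty)$, let $C_0,\gamma>0$, $\delta>1$, and define $d$ by $d^\gamma=C_0\psi(k_0)^{\delta-1}2^{\gamma\delta/(\delta-1)}$. If $\psi(h)\le C_0(h-k)^{-\gamma}\psi(k)^\delta$ for $k_0\le k<h\le k_0+d$, then $\psi(k_0+d)=0$.
\end{lemma}

\subsection{The Neumann Laplacian}
For $j=0,1,2$, the kernel $H$ of the Neumann heat semigroup $e^{t\Delta}$ satisfies
\begin{equation}\label{heat}
|D^j_xH|\le Ct^{-\frac{N+j}2}e^{-c|x-y|^2/t}\quad(t\le1),\qquad \big|D^j_x\big(H-|\Omega|^{-1}\big)\big|\le Ce^{-ct}\quad(t\ge1).
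\end{equation}
The first bound is in \cite{EI}, and the second follows from it and the spectral gap.

We denote by $\cN u=\int_0^\infty e^{t\Delta}(u-\bar u)\,dt$ the solution of \eqref{E} with Neumann condition. By \eqref{heat}, the kernel of $\nabla\cN$ is bounded by $C|x-y|^{1-N}$. For $F\in L^\infty(\Omega)^N$, let $h=\cN^*F\in H^1(\Omega)$ be the function of zero mean such that $\int_\Omega\nabla h\cdot\nabla\varphi=\int_\Omega F\cdot\nabla\varphi$ for all $\varphi\in H^1(\Omega)$. Then
$$
\int_\Omega F\cdot\nabla\cN f=\int_\Omega f\,\cN^*F .
$$
The function $h$ is continuous in $\Ob$. In $\Ob\setminus\supp F$ it is smooth and harmonic, with $\partial_\nu h=0$. If $0\le\vartheta\le1$, then $\int_\Omega\vartheta(x)|x-y|^{1-N}dx\le C\|\vartheta\|_1^{1/N}$. Therefore
\begin{equation}\label{ker}
\int_\Omega\vartheta|\nabla\cN f|\le C\|\vartheta\|_1^{\frac1N}\|f\|_1,\quad
\int_\Omega\vartheta|\cN^*F|\le C\|\vartheta\|_1^{\frac1N}\|F\|_1,\quad
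\|\cN^*F\|_\infty\le C\|F\|_1^{\frac1N}\ \text{ if }|F|\le1 .
\end{equation}
We also use the Neumann resolvent $\cR=(1-\Delta)^{-1}$. It is symmetric, preserves positivity and satisfies $\cR1=1$. By \eqref{heat}, $\cR^N$ maps $L^1(\Omega)$ into $L^\infty(\Omega)$.

\begin{lemma}\label{linear}
Let $u$ and $\nabla u$ be continuous in $\Ob\times[0,T)$, and let $r>N$. Let $v$ solve \eqref{E} or \eqref{P} with Neumann condition, where $v_0\in C^3(\Ob)$ and $\partial_\nu v_0=0$. There is $C=C(\Omega,r,v_0)$ such that, for $t<T$,
\begin{align}
\|\nabla v(t)\|_\infty&\le C\Big(1+\sup_{s\le t}\|u(s)\|_{N+1}\Big),\label{v1}\\
\|D^2v(t)\|_\infty&\le C\Big(1+\sup_{s\le t}\|u(s)\|_\infty\Big)\log\Big(e+\sup_{s\le t}\|u(s)\|_{W^{1,r}}\Big),\label{v2}\\
\int_0^t\|D^3v\|_r^r&\le C\Big(1+\int_0^t\|u\|_{W^{1,r}}^r\Big).\label{v3}
\end{align}
\end{lemma}

\begin{proof}
We have $v(t)=\cN u(t)$ in case \eqref{E}. In case \eqref{P},
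$$
v(t)=e^{-t}e^{t\Delta}v_0+\int_0^te^{-s}e^{s\Delta}u(t-s)\,ds,
$$
and the first term is bounded in $C^2(\Ob)$. In both time integrals, the part $s\ge1$ is estimated by the second bound in \eqref{heat}. For $s\le1$ we have $\|\nabla e^{s\Delta}f\|_\infty\le Cs^{-\frac{2N+1}{2N+2}}\|f\|_{N+1}$, which gives \eqref{v1}.

Next, $D^2e^{s\Delta}f(x)=\int_\Omega D^2_xH\,(f(y)-f(x))\,dy$. With $\theta=1-N/r$, Morrey's embedding gives
$$
\|D^2e^{s\Delta}f\|_\infty\le Cs^{-1}\min\big\{\|f\|_\infty,\ s^{\theta/2}\|f\|_{W^{1,r}}\big\}.
$$
Splitting the integral at $s=(e+\sup\|u\|_{W^{1,r}})^{-2/\theta}$ proves \eqref{v2}.

In case \eqref{E}, \eqref{v3} is the elliptic $W^{3,r}$ estimate \cite{ADN}. In case \eqref{P}, let $A=1-\Delta$ with Neumann condition in $L^r(\Omega)$. Then $D(A^{1/2})=W^{1,r}(\Omega)$ by \cite{Se}, so $v_0\in D(A^{3/2})$ and $\|v\|_{W^{3,r}}\le C\|Av\|_{W^{1,r}}\le C\|A^{3/2}v\|_r$. The function $z=A^{1/2}v$ solves $z_t+Az=A^{1/2}u$. Maximal regularity \cite{HP} gives $\int_0^t\|Az\|_r^r\le C\big(\|Az(0)\|_r^r+\int_0^t\|A^{1/2}u\|_r^r\big)$, which is \eqref{v3}.
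\end{proof}

\subsection{Parabolic regularity}
We use the following two classical results.

\smallskip\noindent
(S) (\cite[Theorem IV.5.3]{LSU}) Let $0<l<1$, let $A_{ij},f\in\cC^l_T$ with $(A_{ij})$ uniformly positive, and let $z_0\in C^{2+l}(\Ob)$ with $\partial_\nu z_0=0$. The Neumann problem for $z_t=A_{ij}\partial_{ij}z+f$, $z(0)=z_0$, has a unique solution, and $\|z\|_{\cC_T^{2+l}}\le C(\|f\|_{\cC_T^l}+\|z_0\|_{C^{2+l}})$, uniformly for bounded $T$. The same holds for $1<l<2$ if $z_0=0$ and $f$ vanishes near $t=0$.

\smallskip\noindent
(L) (\cite[Theorem 1.1]{L}) Let $z$ be a classical solution of the Neumann problem for $z_t=\Div a(\nabla z)+f$ in $\Omega\times(0,T)$. If $T$, $|z|$, $|\nabla z|$, $|f|$ and $\|z(0)\|_{C^2}$ are at most $K$, then $\|z\|_{\cC_T^{1+\gamma}}\le C$, where $\gamma\in(0,1)$ and $C$ depend only on $K$ and $\Omega$. (The bound on $\nabla z$ makes the equation uniformly parabolic.)

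\section{Statement of the main results}\label{s3}

Throughout the paper the data satisfy
\begin{equation}\label{data}
u_0,v_0\in C^3(\Ob),\qquad u_0>0\ \text{ in }\Ob,\qquad\partial_\nu u_0=\partial_\nu v_0=0\ \text{ on }\partial\Omega,
\end{equation}
where $v_0$ is prescribed only in case \eqref{P}. We set $M=\int_\Omega u_0$.

\begin{defin}\label{defsol}
A solution in $[0,T)$ is a pair $(u,v)$ such that $u>0$, $u\in\cC^{5/2}_{T'}$ for every $T'<T$, $v$ is the corresponding classical solution of \eqref{E} or \eqref{P}, and \eqref{prob} holds pointwise.
\end{defin}

\begin{theorem}\label{teo1}
Let $\chi>0$ and assume \eqref{data}. Problem \eqref{prob}, coupled with \eqref{E} or with \eqref{P}, has a unique solution in a maximal interval $[0,\Tm)$, and
\begin{equation}\label{crit}
\Tm<\infty\quad\Longrightarrow\quad\limsup_{t\to\Tm}\|u(t)\|_\infty=\infty .
\end{equation}
If $\chi\le1$, then $\Tm=\infty$. More precisely, for all $t>0$,
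\begin{align*}
\|u(t)\|_\infty&\le2\max\big\{\|u_0\|_\infty,\ C(\Omega)M(1-\chi)^{-N}\big\}&&\text{if }\chi<1,\\
\|u(t)\|_\infty&\le C(\Omega,u_0,v_0)\,e^{2N^2t}&&\text{if }\chi=1 .
\end{align*}
\end{theorem}

\begin{theorem}\label{teo2}
Let $\chi>1$ and $M>0$. There is $E_*=E_*(\Omega,\chi,M)$ such that, if $u_0$ satisfies \eqref{data}, has mass $M$ and
$$
\int_\Omega|\nabla\cN u_0|^2\ge E_*,
$$
then the solution of \eqref{prob}, \eqref{E} becomes unbounded in finite time.
\end{theorem}

\begin{remark}
For $N\ge2$, Dirac masses do not belong to the dual of $H^1(\Omega)$. So the hypothesis of Theorem \ref{teo2} holds whenever $u_0$ is weakly close enough to $M\delta_{x_0}$ for some $x_0\in\Ob$. Hence, in every domain and for every prescribed mass, all solutions of \eqref{prob}, \eqref{E} are global if and only if $\chi\le1$.
\end{remark}

The last result shows that the uniform bound for $\chi<1$ does not extend to $\chi=1$.

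\begin{theorem}\label{teo3}
Let $\Omega$ be a ball and $\chi=1$, and consider radial solutions of \eqref{prob}, \eqref{E}.
\begin{enumerate}
\item If $N\ge3$ and $M>0$, or if $N=2$ and $M>8\pi$, there are global solutions of mass $M$ with $\limsup_{t\to\infty}\|u(t)\|_\infty=\infty$.
\item If $N=2$ and $M<8\pi$, all of them are bounded.
\end{enumerate}
\end{theorem}

\section{Local solutions and basic estimates}\label{s4}

\subsection{Existence for short times}
From now on we write
$$
w=\log u,\qquad \ba=a(\nabla w),\qquad W=W(\nabla w),\qquad b=\chi a(\nabla v).
$$
The equation in \eqref{prob} reads $u_t=\Div(u(\ba-b))$. Both $\ba$ and $b$ are tangent to $\partial\Omega$, so the mass $M$ is conserved. Equivalently,
\begin{equation}\label{eqw}
w_t=\Div a(\nabla w)+f[w],\qquad f[w]=(\ba-b)\cdot\nabla w-\Div b,\qquad\partial_\nu w=0 .
\end{equation}

\begin{lemma}\label{local}
There is a unique maximal solution. It satisfies $w\in C^{7/2,7/4}(\Ob\times[\delta,T])$ for $0<\delta<T<\Tm$. If $\Tm<\infty$, then $\|w(t)\|_{C^{5/2}}+\|v(t)\|_{C^{5/2}}$ is unbounded in $[0,\Tm)$.
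\end{lemma}

\begin{proof}
Let $0<\gamma\le\frac12$. The map $\tilde w\mapsto(\nabla v,D^2v)$, where $v$ is the signal generated by $e^{\tilde w}$, is Lipschitz from bounded sets of $\cC^{1+\gamma}_\tau$ into $\cC^\gamma_\tau$. For \eqref{P} this follows from (S). For \eqref{E} it follows from the elliptic Schauder estimate, because $t\mapsto e^{\tilde w(t)}$ is $\frac\gamma2$-H\"older continuous with values in $C^1(\Ob)$. Thus $\tilde w\mapsto f[\tilde w]$ has the same Lipschitz property.

Let $w_0=\log u_0$, and let $\mathcal B$ be the set of $\tilde w$ with $\tilde w(0)=w_0$ and $\|\tilde w-w_0\|_{\cC^{3/2}_\tau}\le1$. Given $\tilde w\in\mathcal B$, solve the Neumann problem
$$
w_t=Da(\nabla\tilde w):D^2w+f[\tilde w],\qquad w(0)=w_0 .
$$
By (S), $\tilde w\mapsto w$ is bounded and Lipschitz from $\mathcal B$ into $\cC^{5/2}_\tau$, uniformly in $\tau\le1$. Moreover $\|z\|_{\cC_\tau^{3/2}}\le C\tau^{1/4}\|z\|_{\cC_\tau^{5/2}}$ whenever $z(0)=0$. So the map is a contraction of $\mathcal B$ when $\tau$ is small in terms of $\|w_0\|_{C^{5/2}}+\|v_0\|_{C^{5/2}}$. This gives existence, uniqueness and the last assertion.

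Finally, for positive times $Da(\nabla w)$ and $f[w]$ are of class $C^{3/2,3/4}$, by the same linear estimates for $v$ at one order higher. Applying (S) with $l=\frac32$ to $w$ times a cut-off in $t$ gives the stated regularity.
\end{proof}

\subsection{A priori estimates}
The next lemma is the parabolic counterpart of \cite[Lemma 4.4]{BOPS}. We state it for a general mobility $u^m$.

\begin{lemma}\label{bound}
Let $m\ge1$, $0\le\beta<1$ and $k_*\ge0$. Let $u>0$ be a classical solution of
$$
u_t=\Div\big(u^ma(\nabla\log u)-B\big)\quad\text{in }\Ob\times[0,T]
$$
with zero normal flux and mass $M$. Assume that $|B|\le\beta u^m$ wherever $u>k_*$. Then
$$
u\le2\max\big\{\|u_0\|_\infty,\ k_*,\ C(\Omega,m)M(1-\beta)^{-N}\big\}\quad\text{in }\Ob\times[0,T].
$$
\end{lemma}

\begin{proof}
Set
$$
\sigma=\frac{1-\beta}{(m+1)\mathcal S},\qquad k_0=\max\Big\{\|u_0\|_\infty,\ k_*,\ \frac{2M}{|\Omega|},\ M\Big(\frac{2^{2N+5}}\sigma\Big)^N\Big\},\qquad\psi(k)=\sup_{t\le T}|\{u(t)>k\}| .
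$$
Since $\psi(k)\le M/k$, for $k\ge k_0$ we have $\psi(k)\le\frac12|\Omega|$ and $\psi(k)^{1/N}\le2^{-2N-5}\sigma$.

Fix $k\ge k_0$ with $\psi(k)>0$, and let $y=(u^{m+1}-k^{m+1})^+$. By \eqref{a}, $u^ma(\nabla\log u)\cdot\nabla u\ge u^m|\nabla u|-u^{m+1}$. Testing with $G_k(u)$ therefore gives
$$
\frac12\frac d{dt}\int_\Omega G_k(u)^2+\frac{1-\beta}{m+1}\int_\Omega|\nabla y|\le\int_{\{u>k\}}u^{m+1}\le\int_\Omega y+k^{m+1}\psi(k).
$$
By \eqref{sob}, the second term is at least $\sigma\psi(k)^{-1/N}\int_\Omega y$, and half of this absorbs $\int_\Omega y$. As $y\ge k^{m-1}G_k(u)^2$, we obtain
$$
\frac d{dt}\int_\Omega G_k(u)^2+\sigma k^{m-1}\psi(k)^{-\frac1N}\int_\Omega G_k(u)^2\le2k^{m+1}\psi(k).
$$
Since $G_k(u_0)=0$, it follows that $\int_\Omega G_k(u)^2\le2\sigma^{-1}k^2\psi(k)^{1+1/N}$ for all $t\le T$. Hence
$$
\psi(h)\le\frac{8k_0^2}{\sigma(h-k)^2}\,\psi(k)^{1+\frac1N}\qquad\text{for }k_0\le k<h\le2k_0 .
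$$
In Lemma \ref{stamp} we have $d^2=2^{2N+5}\sigma^{-1}k_0^2\psi(k_0)^{1/N}\le k_0^2$. Thus $\psi(2k_0)=0$.
\end{proof}

\begin{lemma}\label{subcrit}
If $\chi\le1$, the bounds for $\|u(t)\|_\infty$ in Theorem \ref{teo1} hold for $t<\Tm$.
\end{lemma}

\begin{proof}
If $\chi<1$, apply Lemma \ref{bound} with $m=1$, $B=ub$, $\beta=\chi$ and $k_*=0$.

Let $\chi=1$. By \eqref{a}, $(\ba-b)\cdot\nabla w\ge-1$, so
$$
\frac d{dt}\int_\Omega u^{N+1}=-N(N+1)\int_\Omega u^{N+1}(\ba-b)\cdot\nabla w\le N(N+1)\int_\Omega u^{N+1}.
$$
Thus $\|u(t)\|_{N+1}\le e^{Nt}\|u_0\|_{N+1}$, and \eqref{v1} gives $|\nabla v|\le L:=Ce^{Nt}$ in $\Omega\times(0,t)$. There we have $|b|\le\beta:=L/\sqrt{1+L^2}$, and $1-\beta\ge\frac12(1+L^2)^{-1}$. Lemma \ref{bound} on $[0,t]$ concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{teo1}}\label{s5}

It remains to prove \eqref{crit}. We first derive an inequality for functionals of the gradient. We then use it twice, to bound $W$ in $L^r$ and in $L^\infty$.

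\subsection{Functionals of the gradient}

\begin{lemma}\label{fisher}
Let $\Phi\in C^2([1,\infty))$ satisfy $0\le\Phi'(s)\le s\Phi''(s)$. There is $C=C(\Omega)$ such that, for $0<t<\Tm$,
$$
\frac d{dt}\int_\Omega u\Phi(W)+\frac12\int_\Omega u\,\Phi''(W)\frac{|\nabla W|^2}{W^3}
\le C\int_\Omega uW\Phi''(W)+\int_\Omega u\Phi'(W)\big(|\nabla\Div b|+W|Db|\big).
$$
\end{lemma}

\begin{proof}
We omit the argument $W$ of $\Phi$. Lemma \ref{local} provides the regularity needed below.

\smallskip
{\bf Step 1.} Let $X=\ba-b$. Then $u_t=\Div(uX)$ and $w_t=\Div X+X\cdot\nabla w$. Moreover $W_t=\ba\cdot\nabla w_t$ and $\nabla W=D^2w\,\ba$. Hence
$$
W_t-X\cdot\nabla W=\ba_k\big(\partial_k\Div X+\partial_kX\cdot\nabla w\big)=u^{-1}\ba_k\Div(u\,\partial_kX).
$$
Since $X\cdot\nu=0$, this yields
$$
\frac d{dt}\int_\Omega u\Phi=\int_\Omega\Phi'\,\ba_k\Div(u\,\partial_k\ba)-\int_\Omega u\Phi'\,\ba_k\big(\partial_k\Div b+\partial_kb\cdot\nabla w\big).
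$$
The contribution of $b$ is bounded by the last integral in the statement.

\smallskip
{\bf Step 2.} Let $A=Da(\nabla w)$, so that $D\ba=A\,D^2w$ and $(\ba\cdot\nabla)\ba=A\nabla W$. Define
$$
\mathcal D_1=\partial_j\ba_k\,\partial_k\ba_j=\big|A^{1/2}D^2w\,A^{1/2}\big|^2,\qquad\mathcal D_2=A\nabla W\cdot\nabla W .
$$
By \eqref{a},
\begin{equation}\label{D}
|\Div\ba|^2\le N\mathcal D_1,\qquad|A\nabla W|^2\le W^{-1}\mathcal D_2,\qquad\mathcal D_2\ge W^{-3}|\nabla W|^2 .
\end{equation}
Integrating by parts and using \eqref{tang} for the tangent field $\ba$, we find
\begin{equation}\label{ibp}
\int_\Omega\Phi'\,\ba_k\Div(u\,\partial_k\ba)\le-\int_\Omega u\big(\Phi'\mathcal D_1+\Phi''\mathcal D_2\big)+\kappa\int_{\partial\Omega}u\Phi' .
\end{equation}

{\bf Step 3.} To estimate the boundary term, consider the field $Y=n-(\ba\cdot n)\ba=WAn$. On $\partial\Omega$ we have $Y\cdot\nu=1$. In $\Omega$,
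\begin{gather*}
Y\cdot\nabla w=\frac{\ba\cdot n}W,\qquad Y\cdot\nabla W=W\,n\cdot A\nabla W,\\
\Div Y=\Div n-\ba\cdot Dn\,\ba-(\ba\cdot n)\Div\ba-n\cdot A\nabla W .
\end{gather*}
Using \eqref{D}, the inequality $\Phi'\le W\Phi''$ and Young's inequality, we get
\begin{align*}
\kappa\int_{\partial\Omega}u\Phi'=\kappa\int_\Omega\Div(u\Phi'Y)&\le C\int_\Omega u\Big(\Phi'\big(1+\sqrt{\mathcal D_1}\big)+\Phi''\sqrt{W\mathcal D_2}\Big)\\
&\le\int_\Omega u\Big(\Phi'\mathcal D_1+\frac12\Phi''\mathcal D_2+CW\Phi''\Big).
\end{align*}
Inserting this in \eqref{ibp} and using the last inequality in \eqref{D} proves the lemma.
\end{proof}

\subsection{Bounded solutions have bounded gradient}
In this subsection we assume that $T:=\Tm<\infty$ and that $u\le K$ in $Q:=\Omega\times(0,T)$. Constants may depend on $T$, $K$, $\chi$, $\Omega$ and the data. We fix $r=12(N+1)$.

\begin{lemma}\label{Lr}The functions $w$ and $Db$ are bounded in $Q$, and $W$ and $|\nabla\Div b|$ belong to $L^r(Q)$.
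\end{lemma}

\begin{proof}
Let $I(t)=\int_\Omega uW^r$ and $\Theta(t)=e+\sup_{s\le t}I(s)$. Since $|\nabla u|\le uW$ and $u\le K$, we have $\|u\|_{W^{1,r}}^r\le CI$. So \eqref{v2} gives
\begin{equation}\label{Db}
\|Db(t)\|_\infty\le C\|D^2v(t)\|_\infty\le C\log\Theta(t).
\end{equation}
Furthermore $|\nabla\Div b|\le C(|D^3v|+|D^2v|^2)$ and $(\log\Theta)^{2r}\le C\Theta$. By \eqref{v3},
\begin{equation}\label{D2b}
\int_0^t\|\nabla\Div b\|_r^r\le C+C\int_0^t\Theta .
\end{equation}
Lemma \ref{fisher} with $\Phi(s)=s^r$ and Young's inequality give $I'\le CI\log\Theta+C\|\nabla\Div b\|_r^r$. Integrating and using \eqref{D2b},
$$
\Theta(t)\le C+C\int_0^t\Theta\log\Theta .
$$
Since $\int^\infty ds/(s\log s)=\infty$, $\Theta$ is bounded in $[0,T)$. The assertions on $b$ now follow from \eqref{Db} and \eqref{D2b}.

The maximum principle for \eqref{eqw} yields $w\ge\min\log u_0-T\|\Div b\|_{L^\infty(Q)}$. Thus $u$ is bounded away from zero, and the bound on $I$ gives $W\in L^r(Q)$.
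\end{proof}

\begin{lemma}\label{Linf}
The function $W$ is bounded in $Q$.
\end{lemma}

\begin{proof}
Let $k\ge k_0:=\max W(\cdot,0)$ and $y=G_k(W)^3$. By Young's inequality,
$$
|\nabla y|\le3G_k(W)\frac{|\nabla W|^2}{W^3}+W^6\,\mathbf 1_{\{W>k\}} .
$$
Apply Lemma \ref{fisher} with $\Phi=G_k^3$ and integrate in time. Since $u$ is bounded above and away from zero, and $Db$ is bounded, we obtain
$$
\sup_{t<T}\int_\Omega y+\iint_Q|\nabla y|\le\iint_{\{W>k\}}g,\qquad g=C\big(W^6+|\nabla\Div b|^2\big),
$$
with $C$ independent of $k$. By Lemma \ref{Lr}, $g\in L^{2N+2}(Q)$.

Let $\psi(k)$ be the measure of $\{W>k\}\subset Q$. The H\"older and Sobolev inequalities give
$$
\iint_Qy^{1+\frac1N}\le C\Big(\sup_{t<T}\int_\Omega y\Big)^{\frac1N}\iint_Q(|\nabla y|+y)\le C\Big(\iint_{\{W>k\}}g\Big)^{1+\frac1N}\le C\psi(k)^{1+\frac1{2N}} .
$$
Therefore $\psi(h)\le C(h-k)^{-3(N+1)/N}\psi(k)^{1+1/(2N)}$ for $h>k\ge k_0$, and Lemma \ref{stamp} applies.
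\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
Existence and uniqueness are given by Lemma \ref{local}. Suppose that $\Tm<\infty$ and that $u$ is bounded. By Lemmas \ref{Lr} and \ref{Linf}, $w$, $\nabla w$ and $f[w]$ are bounded.

By (L), $w$ is bounded in $\cC^{1+\gamma}_T$ for some $\gamma\in(0,\frac12]$, uniformly in $T<\Tm$. As in the proof of Lemma \ref{local}, $Da(\nabla w)$ and $f[w]$ are then bounded in $\cC^\gamma_T$. By (S), $w$ is bounded in $\cC_T^{2+\gamma}$, and hence in $\cC_T^{3/2}$. Repeating the argument with $\gamma=\frac12$ bounds $w(t)$ and $v(t)$ in $C^{5/2}(\Ob)$. This contradicts Lemma \ref{local} and proves \eqref{crit}.

The statements for $\chi\le1$ follow from \eqref{crit} and Lemma \ref{subcrit}.
\end{proof}

\section{The problem with $\chi>1$}\label{s6}

The main step is the following inequality. Until the end of its proof, constants depend only on $\Omega$.

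\begin{proposition}\label{prop}
Inequality \eqref{loj} holds for every $0\le u\in L^\infty(\Omega)$ with $\int_\Omega u=1$ and $v=\cN u$.
\end{proposition}

We shall replace $u$ by an extremal density $\rho\le u$. Its optimality condition holds on $\supp\rho$, and a maximum principle extends it to $\Omega$. This scheme comes from \cite{ENV}. Here a weight is needed to deal with the curvature of $\partial\Omega$.

Let $\phi(s)=(1+s^N)^{1/N}-1$ for $s\ge0$. This function is convex and increasing, and $(\phi')^{N/(N-1)}=1-(1+\phi)^{-N}$. One checks that
\begin{equation}\label{phi}
s-1\le\phi\le s,\qquad\phi'\le\min\{1,s\},\qquad s\phi'\le N\phi,\qquad\phi'\le(N\phi)^{1-\frac1N}.
\end{equation}
For $\ell\ge1$ put $V(\xi)=\ell\phi(|\xi|/\ell)$, which is of class $C^2(\R^N)$. Let $\omega=e^{N\kappa d}$, where $d\ge0$ is smooth in $\Ob$ and equals the distance to $\partial\Omega$ near $\partial\Omega$. Thus $1\le\omega\le C$ and $\partial_\nu\omega=-N\kappa\omega$. For $0\le\rho\in L^\infty(\Omega)$ define
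$$
P_\rho=\omega V(\nabla\cN\rho),\qquad F_\rho=\rho\,\omega\,DV(\nabla\cN\rho),\qquad h_\rho=\cN^*F_\rho .
$$
Both $P_\rho$ and $h_\rho$ are continuous in $\Ob$.

\begin{lemma}\label{maxp}
Assume that $\int_\Omega\rho\le1$ and that $P_\rho+h_\rho\le k$ on $\supp\rho$, with $k\ge0$. Then, for every measurable $S\subset\Omega$,
$$
\int_SP_\rho\le C(k+1)|S|+C|S|^{\frac1N}\|F_\rho\|_1 .
$$
\end{lemma}

\begin{proof}
We drop the subscript $\rho$, and write $U=\cN\rho$, $s=|\nabla U|$ and $\phi'=\phi'(s/\ell)$. In $O=\Ob\setminus\supp\rho$ the function $U$ is smooth and $\Delta U=\bar\rho\le|\Omega|^{-1}$.

\smallskip
{\bf Step 1.} We claim that
\begin{equation}\label{subh}
-\Delta P\le C(P+1)\ \text{ in }O,\qquad\partial_\nu P\le0\ \text{ on }O\cap\partial\Omega .
\end{equation}
Where $s=0$ we have $\nabla P=0$ and $D^2P\ge0$, so both inequalities hold. Where $s>0$, choose orthonormal coordinates with $e_1=\nabla U/s$ at the given point. Then $|\nabla s|^2=\sum_jU_{1j}^2$, and
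$$
s\Delta s=|D^2U|^2-|\nabla s|^2\ge\sum_{j\ge2}U_{1j}^2+\frac{(\bar\rho-U_{11})^2}{N-1}\ge\frac{|\nabla s|^2}{2N}-\bar\rho^{\,2}.
$$
By the convexity of $\phi$ and by \eqref{phi},
$$
\Delta P\ge\frac{\phi'}s\Big(\frac{|\nabla s|^2}{2N}-C-Cs|\nabla s|\Big)-CP\ge-C\frac{\phi'}s-Cs\phi'-CP\ge-C(P+1).
$$
On $\partial\Omega$, \eqref{tang} gives $\partial_\nu s\le\kappa s$. Hence $\partial_\nu V(\nabla U)\le\kappa s\phi'\le N\kappa V(\nabla U)$, and $\partial_\nu P\le0$ by the choice of $\omega$.

\smallskip
{\bf Step 2.} Let $z=(P+h-k)^+$. The set $\{z>0\}$ is contained in $O$, where $h$ is harmonic and $\partial_\nu h=0$. By \eqref{subh}, on this set
$$
z-\Delta z\le C_1(z+k+1+|h|),\qquad\partial_\nu z\le0 .
$$
Let $\zeta=C_1\cR(z+k+1+|h|)\ge0$. For $\varepsilon>0$, the function $(z-\zeta-\varepsilon)^+$ has compact support in $\{z>0\}$. Using it as a test function shows that $z\le\zeta$. Iterating this inequality $N$ times,
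$$
z\le C\Big(\cR^Nz+k+1+\sum_{i=1}^N\cR^i|h|\Big).
$$
By \eqref{ker} and $\int_\Omega\rho\le1$, we have $\|z\|_1\le\|P\|_1+\|h\|_1\le C$. Hence $\cR^Nz\le C$.

For $i\ge0$, the function $\vartheta=\cR^i\mathbf 1_S$ satisfies $0\le\vartheta\le1$ and $\|\vartheta\|_1=|S|$. So \eqref{ker} gives
$$
\int_S\cR^i|h|=\int_\Omega\vartheta|h|\le C|S|^{\frac1N}\|F\|_1 .
$$
Since $P\le z+k+|h|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $J=1+\int_\Omega u|\nabla v|$ and $S=\{|\nabla v|>4\ell\}$. We show that there is $\ell_1=\ell_1(\Omega)\ge1$ such that
\begin{equation}\label{weak}
|S|\le CJ\ell^{-2-\frac1{N-1}}\qquad\text{for }\ell\ge\ell_1 .
\end{equation}
We may assume $|S|>0$.

\smallskip
{\bf Step 1.} Put $e=\mathbf 1_S\nabla v/|\nabla v|$, $g=\cN^*e$, and
$$
\Lambda(\rho)=\int_\Omega\rho g=\int_\Omega e\cdot\nabla\cN\rho .
$$
By \eqref{ker}, $\|g\|_\infty\le C|S|^{1/N}$. Also $\Lambda(u)\ge4\ell|S|$, and $\int_\Omega uP_u\le\|\omega\|_\infty J$ by \eqref{phi}. Define
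\begin{equation}\label{lam}
\lambda=\frac{2\|\omega\|_\infty J}{\Lambda(u)}\le\frac{CJ}{\ell|S|},\qquad\mathcal Q(\rho)=\lambda\Lambda(\rho)-\int_\Omega\rho P_\rho .
\end{equation}
The set $\{\rho:0\le\rho\le u\}$ is weakly-$*$ compact in $L^\infty(\Omega)$. On this set, weak-$*$ convergence of $\rho$ implies uniform convergence of $\nabla\cN\rho$. Hence $\mathcal Q$ has a maximizer $\rho$ in it. Write $\Lambda=\Lambda(\rho)$. From $\mathcal Q(\rho)\ge\mathcal Q(u)\ge\frac12\lambda\Lambda(u)$ we get
\begin{equation}\label{ext}
\Lambda\ge2\ell|S|,\qquad\int_\Omega\rho P_\rho\le\lambda\Lambda .
\end{equation}

{\bf Step 2.} For every measurable $A\subset\Omega$ and $0<\varepsilon<1$, the density $(1-\varepsilon\mathbf 1_A)\rho$ is admissible. Differentiating $\mathcal Q$ at $\varepsilon=0$ gives
$$
\int_A\rho\,(\lambda g-P_\rho-h_\rho)\ge0 .
$$
By continuity, $P_\rho+h_\rho\le k:=\lambda\|g\|_\infty$ on $\supp\rho$. So Lemma \ref{maxp} applies, with $k\le C\lambda|S|^{1/N}$.

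By the last inequality in \eqref{phi}, H\"older's inequality and \eqref{ext},
$$
\|F_\rho\|_1\le C\Big(\frac1\ell\int_\Omega\rho P_\rho\Big)^{1-\frac1N}\le C\Big(\frac{\lambda\Lambda}\ell\Big)^{1-\frac1N}.
$$
On the other hand, $\int_SP_\rho\ge\int_S(|\nabla\cN\rho|-\ell)\ge\Lambda-\ell|S|\ge\frac12\Lambda$. Thus
\begin{equation}\label{three}
\Lambda\le C|S|+C\lambda|S|^{1+\frac1N}+C|S|^{\frac1N}\Big(\frac{\lambda\Lambda}\ell\Big)^{1-\frac1N}.
\end{equation}

{\bf Step 3.} If $\ell\ge\ell_1$ with $\ell_1$ large, the first term on the right of \eqref{three} is at most $\Lambda/3$, by \eqref{ext}. So one of the other two is at least $\Lambda/3$.

If it is the last one, then $2\ell\le\Lambda/|S|\le C(\lambda/\ell)^{N-1}$. If it is the middle one, then $\ell\le C\lambda|S|^{1/N}$. In this case we also use \eqref{ker}, which gives $\ell|S|\le C|S|^{1/N}$, that is, $|S|^{1/N}\le C\ell^{-1/(N-1)}$. In both cases we arrive at
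$$
\ell^{1+\frac1{N-1}}\le C\lambda .
$$
Together with \eqref{lam}, this is \eqref{weak}.

Finally, integrating \eqref{weak}, for every $\ell_0\ge\ell_1$ we have
$$
\int_\Omega|\nabla v|^2\le C\ell_0^2+CJ\ell_0^{-\frac1{N-1}} .
$$
The choice $\ell_0=\ell_1J^{\frac{N-1}{2N-1}}$ gives \eqref{loj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
Let $E(t)=\int_\Omega|\nabla v|^2$. By \eqref{a} and $|\ba|\le1$,
\begin{equation}\label{Eprime}
\frac12E'=\int_\Omega u_tv=\int_\Omega u\,(b-\ba)\cdot\nabla v\ge(\chi-1)\int_\Omega u|\nabla v|-\chi M .
\end{equation}
Set $y=E/M^2$ and apply Proposition \ref{prop} to $u/M$. With $c=c(\Omega)>0$ we obtain
$$
y'\ge2(\chi-1)\big(c\,y^{1+\frac1{2N-2}}-1\big)-\frac{2\chi}M .
$$
If $y(0)$ is large in terms of $\Omega$, $\chi$ and $M$, then $y$ increases and $y'\ge c(\chi-1)y^{1+\frac1{2N-2}}$ in $[0,\Tm)$. Hence
$$
\Tm\le\frac{2N-2}{c(\chi-1)}\,y(0)^{-\frac1{2N-2}},
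$$
and $u$ is unbounded by \eqref{crit}.
\end{proof}

\section{The critical case and some remarks}\label{s7}

For $\chi=1$, the system \eqref{prob}, \eqref{E} has the same Lyapunov functional and the same steady states as the classical model of \cite{JL}. Indeed, the functional $\mathcal F(u)=\int_\Omega u\log u-\frac12\int_\Omega|\nabla v|^2$ satisfies
\begin{equation}\label{lyap}
\frac d{dt}\mathcal F(u)=-\mathcal D(t),\qquad\mathcal D=\int_\Omega u\,\big(a(\nabla w)-a(\nabla v)\big)\cdot(\nabla w-\nabla v)\ge0 .
\end{equation}
This lets us use the energy argument of \cite{HW,HWi} and the mass comparison of \cite{JL}.

Let $\Omega=B_R(0)$ and $r=|x|$. Radial symmetry is preserved by uniqueness. For radial $u$ we write $\mu(r)=\int_{B_r}u$. When $N=2$,
\begin{equation}\label{vr}
v_r=-\frac{\mu(r)-\pi\bar ur^2}{2\pi r}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo3}]
All solutions are global by Theorem \ref{teo1}. Steps 1--3 prove (1), and Step 4 proves (2).

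\smallskip
{\bf Step 1.} Suppose that a radial solution is bounded. Then $\nabla v$ is bounded and $\mathcal F(u)$ is bounded below. By \eqref{lyap}, $\mathcal D(t_j)\to0$ along some sequence $t_j\to\infty$. For $\eta$ in a bounded set, \eqref{a} gives
$$
(a(\xi)-a(\eta))\cdot(\xi-\eta)\ge c\min\{|\xi-\eta|,|\xi-\eta|^2\}.
$$
Hence $\|\nabla u-u\nabla v\|_1\le C(\mathcal D+\sqrt{\mathcal D})\to0$ along $t_j$. In particular $u(t_j)$ is bounded in $W^{1,1}(\Omega)$. Up to a subsequence, $u(t_j)\to u_\infty$ boundedly a.e.\ and $v(t_j)\to v_\infty=\cN u_\infty$ in $C^1(\Ob)$. In the limit $\nabla u_\infty=u_\infty\nabla v_\infty$. So $u_\infty=\lambda e^{v_\infty}$, with $\lambda>0$, is a smooth radial steady state of mass $M$, and $\mathcal F(u_\infty)\le\mathcal F(u_0)$.

\smallskip
{\bf Step 2.} Under the assumptions of (1), we show that $\mathcal F\ge-C(\Omega,M)$ on all such steady states $(u,v)$. Write $E=\int_\Omega|\nabla v|^2$. For $\varrho\le R$,
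\begin{equation}\label{poh}
\int_{B_\varrho}u\,x\cdot\nabla v=\int_{B_\varrho}x\cdot\nabla u\ge-N\mu(\varrho).
\end{equation}
Let $N\ge3$. Since $\nabla v=0$ on $\partial\Omega$, Pohozaev's identity reads $\int_\Omega(u-\bar u)\,x\cdot\nabla v=-\frac{N-2}2E$. With \eqref{poh} this gives $\frac{N-2}2E\le NM+C\sqrt E$. So $E\le C$ and $\mathcal F\ge-C$.

Let $N=2$. By \eqref{vr}, the left side of \eqref{poh} is at most $-\frac1{4\pi}\mu(\varrho)^2+\frac12\bar u\varrho^2\mu(\varrho)$. Hence $\mu(\varrho)\le8\pi+2\pi\bar u\varrho^2$. Fix $\varrho<R$, depending only on $M$ and $R$, so small that
$$
\int_{\Omega\setminus B_\varrho}u\ge\frac{M-8\pi}2 .
$$
Since $|v_r|\le M/(2\pi r)$ and $v$ has zero mean, $v\le C$ in $\Omega\setminus B_\varrho$. Therefore $\lambda\ge c>0$, and $\mathcal F=M\log\lambda+\frac12E\ge-C$.

\smallskip
{\bf Step 3.} Choose $0<M_1<M$, with $M_1>8\pi$ if $N=2$, and a radial $0\le\zeta\in C_c^\infty(B_1)$ of integral one. For small $\varepsilon$ take
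$$
u_0=M_1\varepsilon^{-N}\zeta(x/\varepsilon)+\frac{M-M_1}{|\Omega|}.
$$
Then $\int_\Omega u_0\log u_0\le NM_1|\log\varepsilon|+C$. For $r\ge\varepsilon$ we have $|\nabla\cN u_0|=M_1(1-r^N/R^N)/|\partial B_r|$. So $\int_\Omega|\nabla\cN u_0|^2$ is at least $c\,\varepsilon^{2-N}$ if $N\ge3$, and at least $\frac{M_1^2}{2\pi}|\log\varepsilon|-C$ if $N=2$. In both cases $\mathcal F(u_0)\to-\infty$ as $\varepsilon\to0$. By Steps 1 and 2, the solution is unbounded when $\varepsilon$ is small.

\smallskip
{\bf Step 4.} Let $N=2$ and $M<8\pi$. Consider
$$
U=\frac{8\varepsilon^2}{(r^2+\varepsilon^2)^2},\qquad\mu_U=\int_{B_r}U=\frac{8\pi r^2}{r^2+\varepsilon^2},\qquad\frac{U_r}U=-\frac{\mu_U}{2\pi r}.
$$
The quotient $\mu/\mu_U$ extends continuously to $r=0$. At $t=0$ it is at most $\frac M{8\pi}+\frac{\varepsilon^2}8\|u_0\|_\infty$, which is less than $1$ for small $\varepsilon$. At $r=R$ it does not depend on time. Suppose that it first reaches the value $1$ at $(r_0,t_0)$, so that $r_0<R$.

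If $r_0>0$, at that point $\mu_t\ge0$, $u=U$ and $u_r\le U_r$. By \eqref{vr}, $w_r\le-\mu/(2\pi r)<v_r$. Hence $\mu_t=2\pi ru\,(a(w_r)-a(v_r))<0$, a contradiction.

If $r_0=0$, at that point $u=U$, $u_t\ge0$ and $\Delta u\le\Delta U=-U^2$. The equation gives $u_t=\Delta u+u(u-\bar u)\le-u\bar u<0$, again a contradiction.

Thus $\mu\le\mu_U$ for all times, and $\nabla v$ is bounded by \eqref{vr}. So $\sup|b|<1$, and Lemma \ref{bound} shows that $u$ is bounded.
\end{proof}

\begin{remark}
Lemma \ref{bound} also applies to the equation
$$
u_t=\Div\left(\frac{u^m\nabla u}{\sqrt{u^2+|\nabla u|^2}}-\chi\frac{u^q\nabla v}{\sqrt{1+|\nabla v|^2}}\right),\qquad m,q\ge1 .
$$
For radial solutions, boundedness is obtained in \cite{MOY} when $m>q+1-\frac1N$, and blow-up in \cite{CMY} when $m\le q$, for suitable $\chi$ and data. If $m>q$, we may take $\beta=\frac12$ and $k_*=(2\chi)^{1/(m-q)}$. Then, for every $\chi>0$ and in every domain, a positive classical solution satisfies
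$$
u\le2\max\big\{\|u_0\|_\infty,\ (2\chi)^{\frac1{m-q}},\ C(\Omega,m)M\big\}
$$
as long as it exists. As in \cite{BOPS}, the growth of the mobility removes the smallness condition. This is only an a priori estimate: Lemma \ref{fisher} uses $m=q=1$, and we make no claim about gradients for other exponents.
\end{remark}

\begin{remark}
The proof of Theorem \ref{teo2} uses the elliptic equation \eqref{E} in \eqref{Eprime} and in Proposition \ref{prop}. We do not know whether blow-up occurs for \eqref{P} when $\chi>1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, Comm. Pure Appl. Math. 12, 623--727, (1959)

\bibitem{ACM} F. Andreu, V. Caselles, J. M. Maz\'on, The Cauchy problem for a strongly degenerate quasilinear equation, J. Eur. Math. Soc. 7, 361--393, (2005)

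\bibitem{BOPS} F. Balducci, F. Oliva, F. Petitta, M. F. Stapenhorst, Existence and regularity of solutions for the elliptic nonlinear transparent media equation, arXiv preprint, (2024)

\bibitem{BKM} J. T. Beale, T. Kato, A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, Comm. Math. Phys. 94, 61--66, (1984)

\bibitem{BBNS} N. Bellomo, A. Bellouquid, J. Nieto, J. Soler, Multiscale biological tissue models and flux-limited chemotaxis for multicellular growing systems, Math. Models Methods Appl. Sci. 20, 1179--1207, (2010)

\bibitem{BW1} N. Bellomo, M. Winkler, A degenerate chemotaxis system with flux limitation: maximally extended solutions and absence of gradient blow-up, Comm. Partial Differential Equations 42, 436--473, (2017)

\bibitem{BW2} N. Bellomo, M. Winkler, Finite-time blow-up in a degenerate chemotaxis system with flux limitation, Trans. Amer. Math. Soc. Ser. B 4, 31--67, (2017)

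\bibitem{CS} T. Caillet, F. Santambrogio, Fisher information and continuity estimates for nonlinear but 1-homogeneous diffusive PDEs (via the JKO scheme), preprint, (2024)

\bibitem{CMY} Y. Chiyoda, M. Mizukami, T. Yokota, Finite-time blow-up in a quasilinear degenerate chemotaxis system with flux limitation, Acta Appl. Math. 167, 231--259, (2020)

\bibitem{EI} S. D. Eidel'man, S. D. Ivasishen, Investigation of the Green matrix for a homogeneous parabolic boundary value problem, Trans. Moscow Math. Soc. 23, 179--242, (1970)

\bibitem{ENV} V. Eiderman, F. Nazarov, A. Volberg, The $s$-Riesz transform of an $s$-dimensional measure in $\R^2$ is unbounded for $1<s<2$, J. Anal. Math. 122, 1--23, (2014)

\bibitem{GMP} L. Giacomelli, S. Moll, F. Petitta, Nonlinear diffusion in transparent media: the resolvent equation, Adv. Calc. Var. 11, 405--432, (2018)

\bibitem{HP} M. Hieber, J. Pr\"uss, Heat kernels and maximal $L^p$-$L^q$ estimates for parabolic evolution equations, Comm. Partial Differential Equations 22, 1647--1669, (1997)

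\bibitem{HW} D. Horstmann, G. Wang, Blow-up in a chemotaxis model without symmetry assumptions, European J. Appl. Math. 12, 159--177, (2001)

\bibitem{HWi} D. Horstmann, M. Winkler, Boundedness vs. blow-up in a chemotaxis system, J. Differential Equations 215, 52--107, (2005)

\bibitem{Hu} G. Huisken, Non-parametric mean curvature evolution with boundary conditions, J. Differential Equations 77, 369--378, (1989)

\bibitem{JL} W. J\"ager, S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, Trans. Amer. Math. Soc. 329, 819--824, (1992)

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and quasi-linear equations of parabolic type, American Mathematical Society, (1968)

\bibitem{L} G. M. Lieberman, H\"older continuity of the gradient of solutions of uniformly parabolic equations with conormal boundary conditions, Ann. Mat. Pura Appl. 148, 77--99, (1987)

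\bibitem{MOY} M. Mizukami, T. Ono, T. Yokota, Extensibility criterion ruling out gradient blow-up in a quasilinear degenerate chemotaxis system with flux limitation, J. Differential Equations 267, 5115--5164, (2019)

\bibitem{R} P. Rosenau, Tempered diffusion: a transport process with propagating fronts and inertial delay, Phys. Rev. A 46, R7371--R7374, (1992)

\bibitem{Se} R. Seeley, Interpolation in $L^p$ with boundary conditions, Studia Math. 44, 47--60, (1972)

\bibitem{S} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, Ann. Inst. Fourier 15, 189--258, (1965)

\end{thebibliography}

\end{document}
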